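# Sharp continuity of the time derivative in nonlocal time-dependent obstacle problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the optimal modulus of continuity of $(u-\psi)_t^+$ in parabolic obstacle problems with a moving obstacle $\psi$ and a measurable kernel of order $\alpha$. For $n>\alpha$ it is $|\log r|^{-n/(n-\alpha)}$. It improves to a Hölder modulus for translation invariant or Hölder continuous kernels with Hölder data. We also characterize the continuity points of the full time derivative.

AMS Subject Classifications: 35R35, 35R09, 35B65.

**Keywords:** obstacle problem, nonlocal parabolic operators, modulus of continuity.

## 1. Introduction

When the obstacle $\psi$ moves, the solution $u$ of a parabolic obstacle problem can both land on it and leave it. The solution may land with nonzero relative speed, so that $u_t$ jumps, but it leaves with relative speed zero. This paper determines how fast the speed of departure tends to zero when the diffusion is nonlocal of order $\alpha\in(0,2)$.

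Most of the literature concerns fixed obstacles and solutions with $u_t\ge0$. For the Laplacian, Caffarelli and Friedman [CFr] showed that $u_t$ has modulus $|\log r|^{-\epsilon}$ for every $\epsilon<2/(n-2)$ when $n\ge3$. For the fractional Laplacian, Caffarelli and Figalli [CFi] proved that $u_t$ is Hölder continuous. Sharper exponents, free boundary regularity and other translation invariant kernels were treated in [BFR], [RT] and [FRS]. For the related nonlocal two-phase Stefan problem, continuity was proved in [ACM3] and a logarithmic modulus in [KLP]. Lipschitz estimates for the parabolic fractional $p$-obstacle problem appear in [JSU].

Moving obstacles were studied in [ACM1], [ACM2] and [PZ]. The work closest to ours is that of Athanasopoulos, Caffarelli and Milakis [ACM], on symmetric measurable kernels. Their main result, Theorem 3.5, is that $(u-\psi)_t^+$ is continuous. Its proof uses quasiconvexity in time, that is, a lower bound on $u_{tt}$, and no rate is stated. They also address Hölder continuity of $u_t$ at points where the coincidence set has positive parabolic density.

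In §3 we prove, for the same kernels and without quasiconvexity, that $(u-\psi)_t^+$ has the interior modulus of continuity

$$
\omega(r)=\begin{cases}|\log r|^{-n/(n-\alpha)}, & n>\alpha,\\ \exp\big(-c\sqrt{|\log r|}\big), & n=\alpha=1,\\ r^{c}, & n=1<\alpha.\end{cases}\tag{1.1}
$$

Here $r\le1/2$, and $\omega$ is constant for larger $r$. The exponent $n/(n-\alpha)$ exceeds by one the formal analogue $\alpha/(n-\alpha)$ of the Caffarelli–Friedman exponent. The gain is nonlocal: at a contact point, the contributions of all scales to the operator have the same sign and a bounded sum.

In §4 we show that $(u-\psi)_t^+$ is Hölder continuous, for every $n$ and $\alpha$, if the kernel and the data vary in a Hölder way under translations. This covers all translation invariant kernels with smooth moving obstacles. Our exponent is not explicit, in contrast with those of [CFi], [RT] and [FRS] for fixed obstacles.

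In §5 we prove that the first two lines of (1.1) are optimal, the second up to the value of $c$. Thus Hölder continuity fails for measurable kernels whenever $n\ge\alpha$, even with a smooth obstacle.

In §6 we give a necessary and sufficient condition for the full derivative $u_t$ to be continuous at a contact point, and a Wiener-type estimate that needs no density hypothesis.

Several ideas come from earlier work. One-sided difference quotients are used as subsolutions in [PZ]. Lemma 3.2(iii) is a simple substitute for the monotonicity formula of [ACF]. Following the size of the operator on the coincidence set across scales, as in §4, goes back to [S] and [CFi]. The link between stopped processes and nonlocal obstacle problems, used in §5, is developed in [GOZ] and [CKKN].

## 2. Preliminaries. Setting of the problem.

Let $\Omega\subset\mathbb R^n$ be open. We consider

$$
\begin{cases}\min\{u_t-\mathcal Lu,\ u-\psi\}=0&\text{in }\Omega\times(0,T],\\ u=0&\text{in }\Omega^c\times[0,T],\\ u(\cdot,0)=\phi&\text{in }\Omega,\end{cases}\tag{2.1}
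$$

where $\psi<0$ outside $\Omega$, $\phi\ge\psi(\cdot,0)$, and $\mathcal Lg(x)=\int(g(y)-g(x))K(x,y)\,dy$. The kernel is symmetric and measurable, and

$$
\Lambda^{-1}\mathbf 1_{\{|x-y|\le2\}}|x-y|^{-n-\alpha}\le K(x,y)\le\Lambda|x-y|^{-n-\alpha}.\tag{2.2}
$$

Equations are understood weakly, through the form

$$
\mathcal E(g,\varphi)=\tfrac12\iint(g(x)-g(y))(\varphi(x)-\varphi(y))K(x,y)\,dx\,dy .
$$

Test functions lie in $H^{\alpha/2}(\mathbb R^n)$, have compact support, and vanish outside the set considered. Put

$$
w=u-\psi,\qquad f=\mathcal L\psi-\psi_t,\qquad\mu=u_t-\mathcal Lu .
$$

A solution belongs to $L^2(0,T;H^{\alpha/2}_{\rm loc}(\mathbb R^n))$ and satisfies $w\ge0$, $\mu\ge0$ and $\mu w=0$. We assume throughout that

$$
|u|,\ |u_t|,\ |\psi|,\ |\psi_t|,\ |\nabla\psi|\le A\ \text{ in }\mathbb R^n\times(0,T),\qquad \mu,\ |f|,\ |f_t|\le A\ \text{ in }\Omega\times(0,T).\tag{2.3}
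$$

Bounds on $u_t$, $\mu$ and $f_t$ also underlie the estimates of [ACM]. Those on $u$, $u_t$ and $\mu$ follow from the others by penalization and comparison when $\phi$ and $\mathcal L\phi$ are bounded. Testing the equation with $\xi^2u$, for a cutoff $\xi$, gives

$$
\sup_{x\in\mathbb R^n,\ 0<t\le T}\|w(\cdot,t)\|_{H^{\alpha/2}(B_1(x))}\le CA .\tag{2.4}
$$

We write $Q_R=B_R\times(-R^\alpha,0]$. For $d_0>0$, our estimates hold in

$$
\mathcal Q=\{x:\operatorname{dist}(x,\Omega^c)\ge d_0\}\times[d_0,T].
$$

**Normalization.** Add $\mathbf 1_{\{|x-y|>2\}}|x-y|^{-n-\alpha}$ to $K$. This changes $f$ by a multiple of $w$ and by the convolution of $w$ with an integrable function of bounded variation. Hence (2.3) is preserved up to a constant, and now $K\asymp|x-y|^{-n-\alpha}$ everywhere. Next move a given point of $\mathcal Q$ to the origin, dilate by a factor depending on $d_0$, and divide by a multiple of $A$. We obtain, with $I=(-9,t_1]$ and $t_1\ge0$,

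$$
w_t-\mathcal Lw=f+\mu\ \text{ in }B_9\times I,\qquad w,\ |w_t|,\ \mu,\ |f|,\ |f_t|\le1 .\tag{2.5}
$$

The bounds on $w$ and $w_t$ hold in $\mathbb R^n\times I$. The proofs in §§3, 4 and 6 take place in this setting. Constants depend on $n,\alpha,\Lambda$, and multiplicative constants may also depend on $d_0$.

**The heat kernel.** By Chen and Kumagai [ChK, Theorems 1.1 and 4.14] and scaling, $P_t=e^{t\mathcal L}$ has a symmetric kernel of total mass one. For some $\beta_0>0$ it satisfies

$$
p_t(x,y)\asymp t\,(t^{1/\alpha}+|x-y|)^{-n-\alpha},\tag{2.6}
$$

$$
|p_t(x,y)-p_{t'}(x',y)|\le Cs^{-(n+\beta_0)/\alpha}\big(|x-x'|+|t-t'|^{1/\alpha}\big)^{\beta_0}\qquad(t,t'\ge s).\tag{2.7}
$$

We use two consequences of (2.6) without comment. First, $p_s(x,\cdot)\asymp p_t(x',\cdot)$ when $s\asymp t$ and $|x-x'|\le Ct^{1/\alpha}$. Second, the mass of $p_t(x,\cdot)$ outside $B_R(x)$ is at most $CtR^{-\alpha}$.

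For a large constant $C_1$ set

$$
q_t(x,y)=\big(p_t(x,y)-C_1tR^{-n-\alpha}\big)^+\mathbf 1_{B_{R/2}}(y).
$$

Fix $\kappa\in(0,1/4)$ such that $q_t\ge p_t/2$ for $x,y\in B_{\kappa R}$ and $t\le(\kappa R)^\alpha$.

**Lemma 2.1.** *Let $z\ge0$ be bounded and Lipschitz in time on $\mathbb R^n\times[s,t]$, and of class $L^2_tH^{\alpha/2}_x$ near $\overline B_R$. Let $\tau=t-s$, and let $F\ge0$ be a constant. The following hold for a.e. $x\in B_{R/4}$, and for all such $x$ if $z$ is continuous there.*

*(a) If $z_t-\mathcal Lz\le F-g$ in $B_R\times(s,t)$, with $g\ge0$ bounded, then*

$$
z(x,t)+\int_s^t\!\!\int q_{t-\sigma}(x,y)g(y,\sigma)\,dy\,d\sigma\le P_\tau z(\cdot,s)(x)+\tau\big(F+CR^{-\alpha}\|z\|_\infty\big).
$$

*(b) If $z_t-\mathcal Lz\ge-F$ in $B_R\times(s,t)$, then $z(x,t)\ge\int q_\tau(x,y)z(y,s)\,dy-\tau F$.*

*Proof.* Let $P^B_t\le P_t$ be the semigroup with zero data outside $B=B_R$. If $\varphi\ge0$ is supported in $B_{R/2}$, then $P_\sigma\varphi\le C_1\tau R^{-n-\alpha}\|\varphi\|_1$ outside $B$ for $\sigma\le\tau$. By the weak maximum principle, $P_\tau\varphi-P^B_\tau\varphi$ obeys the same bound in $B$. So the kernel of $P_\tau^B$ is at least $q_\tau$. In particular $1-P^B_\tau1\le C\tau R^{-\alpha}$ in $B_{R/4}$.

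If $Y\ge0$ everywhere and $Y_t-\mathcal LY\ge G$ in $B$, the same principle gives

$$
Y(t)\ge P^B_\tau Y(s)+\int_s^tP^B_{t-\sigma}G(\sigma)\,d\sigma .
$$

Take $Y=\|z\|_\infty-z$ for (a), and $Y=z$ for (b). ∎

Suppose $z$ has any sign and $|z_t-\mathcal Lz|\le F$ in $Q_R$. Part (a), applied to $\|z\|_\infty\pm z$, gives

$$
|z(x,t)-P_{t-s}z(\cdot,s)(x)|\le C(t-s)\big(F+R^{-\alpha}\|z\|_\infty\big),\qquad x\in B_{R/4}.\tag{2.8}
$$

Combining this with (2.7) and optimizing in $s$ yields the known interior estimate (cf. [FK]). After decreasing $\beta_0$, it reads

$$
|z(x,t)-z(x',t')|\le C\big(\|z\|_\infty+R^\alpha F\big)\Big(\frac{|x-x'|+|t-t'|^{1/\alpha}}R\Big)^{\beta_0}\quad\text{in }Q_{R/8}.\tag{2.9}
$$

Thus $w$ is locally Hölder continuous. Applying (2.9) to difference quotients in time shows that $w_t$ is locally Hölder continuous in the open set $\{w>0\}$. On $\{w=0\}$ we define $w_t=0$, which is its value almost everywhere there.

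Finally, we recall Kato's inequality:

$$
\text{if }\mathcal Lg\in L^\infty(B),\text{ then }\mathcal Lg^+\ge\mathbf 1_{\{g>0\}}\mathcal Lg\text{ in }B.\tag{2.10}
$$

It follows from $\mathcal E(\Phi(g),\varphi)\le\mathcal E(g,\Phi'(g)\varphi)$, valid for $\varphi\ge0$ and smooth convex approximations $\Phi$ of the positive part. If $g\ge0$, it shows that $\mathcal Lg\ge0$ a.e. on $\{g=0\}\cap B$.

## 3. Modulus of continuity of the positive time derivative

Let $v=w_t$ in $B_8\times I$ and $v=0$ elsewhere. We follow the heat kernel averages of $v^\pm$ backward in time from the origin. If the average of $v^+$ hardly changes over one scale, then $v^+$ is large close to the time axis. This makes a definite contribution to $\mathcal Lw$ at the origin, and the sum of these contributions is bounded.

**Lemma 3.1.** *For $x\in B_2$ and $-8\le s<t\le t_1$,*

$$
v^\pm(x,t)\le P_{t-s}v^\pm(\cdot,s)(x)+C(t-s).
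$$

*Proof.* Suppose $t<t_1$. For small $h\ne0$ put $Z(y,\sigma)=(w(y,\sigma)-w(y,\sigma-h))/|h|$. Where $Z>0$ we have $\mu(y,\sigma)=0\le\mu(y,\sigma-h)$, so $Z_t-\mathcal LZ\le1$ there. By (2.10), $(\partial_t-\mathcal L)Z^+\le1$ in $B_8$. Since $0\le Z^+\le1$, Lemma 2.1(a) gives

$$
Z^+(x,t)\le P_{t-s}\big(\mathbf 1_{B_8}Z^+(\cdot,s)\big)(x)+C(t-s).
$$

The function $Z^+$ vanishes on $\{w=0\}$. Hence at every point over $B_8$ it tends to $v^+$ as $h\downarrow0$, and to $v^-$ as $h\uparrow0$. Dominated convergence proves the claim. For $t=t_1$, the claim is trivial if $w(x,t_1)=0$ and follows by continuity otherwise. ∎

For a large constant $C_0\ge1$ and $0<\tau\le4$, define

$$
m_\pm(\tau)=P_\tau v^\pm(\cdot,-\tau)(0)+C_0\tau .
$$

**Lemma 3.2.** *Let $0<\tau\le1$ and $r=\tau^{1/\alpha}$.*

*(i) We have $v^\pm(0,0)\le m_\pm(\tau)$, and $v^\pm\le Cm_\pm(4\tau)$ in $B_r\times([-2\tau,\tau]\cap I)$.*

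*(ii) For $b\ge1$, let $\sigma^\pm$ be the fraction of $B_{br}$ on which $v^\pm(\cdot,-\tau)=0$. There is $c_b\in(0,1/2]$ such that*

$$
m_\pm(\tau)\le(1-c_b\sigma^\pm)\,m_\pm(4\tau).
$$

*(iii) There is $\beta\in(0,1/2)$ such that $m_+(\tau)m_-(\tau)\le C\tau^{2\beta}$.*

*Proof.* Part (i) follows from Lemma 3.1 and (2.6).

For (ii), let $Z\subset B_{br}$ be the zero set in question. Put $g=P_{3\tau}v^\pm(\cdot,-4\tau)$ and $a=P_\tau g(0)=m_\pm(4\tau)-4C_0\tau$. By Lemma 3.1,

$$
v^\pm(\cdot,-\tau)\le g-g\mathbf 1_Z+C\tau+\mathbf 1_{B_2^c}.
$$

By (2.6), $g\ge c(b)a$ in $B_{br}$. Applying $P_\tau$ at the origin gives

$$
m_\pm(\tau)\le(1-c_b\sigma^\pm)a+(C+C_0)\tau .
$$

This proves (ii) if $C_0\ge C$.

For (iii), take $b=1$ and note that $\sigma^++\sigma^-\ge1$. Each time $\tau$ is divided by four, the product is therefore multiplied by at most $1-c_1/2$. ∎

The next lemma is where the dimension enters. For an integer $N\ge1$ put

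$$
\Gamma(N)=N^{n/\alpha-1}\sum_{l=1}^Nl^{-n/\alpha}.
$$

Then $1\le\Gamma(N)\le N^{n/\alpha}$. In the three cases of (1.1), $\Gamma(N)$ is bounded by $CN^{n/\alpha-1}$, $C\log(2N)$ and $C$, respectively.

**Lemma 3.3.** *Let $0<\tau\le1$ and $\rho=(\tau/N)^{1/\alpha}$. Then*

$$
\frac1{\tau|B_\rho|}\int_{-2\tau}^{-\tau}\!\int_{B_\rho}v^+\ \ge\ c\,m_+(4\tau)-C\,\Gamma(N)\big(m_+(4\tau)-m_+(\tau)+N\tau\big).
$$

*Proof.* Fix $\sigma\in(0,\tau/N)$. Put $s_0=-4\tau$ and $s_{N+1}=-\tau$, and let $s_i=-2\tau+\sigma+(i-1)\tau/N$ for $1\le i\le N$. Define

$$
\lambda_j=P_{s_j-s_{j-1}}v^+(\cdot,s_{j-1})-v^+(\cdot,s_j),\qquad1\le j\le N+1 .
$$

Lemma 3.1 gives $\lambda_j^-\le C\tau+\mathbf 1_{B_2^c}$, so $P_{-s_j}\lambda_j^-(0)\le C\tau$. The sum $\sum_jP_{-s_j}\lambda_j(0)$ telescopes and is at most $m_+(4\tau)-m_+(\tau)$. Hence

$$
\sum_{j=1}^NP_\tau\lambda_j^+(0)\le C\big(m_+(4\tau)-m_+(\tau)+N\tau\big).\tag{3.1}
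$$

For $1\le i\le N$ we also have

$$
v^+(\cdot,s_i)=P_{s_i-s_0}v^+(\cdot,s_0)-\sum_{j=1}^iP_{(i-j)\tau/N}\lambda_j .
$$

Integrate against $\varphi=\mathbf 1_{B_\rho}/|B_\rho|$ and average in $i$. By the symmetry of $P_t$,

$$
\frac1N\sum_{i=1}^N\int\varphi\,v^+(\cdot,s_i)\ge c\,m_+(4\tau)-C\tau-\sum_{j=1}^N\int\lambda_j^+\Psi,\qquad\Psi=\frac1N\sum_{l=0}^{N-1}P_{l\tau/N}\varphi .
$$

Now $P_{l\tau/N}\varphi\le C((l+1)\tau/N)^{-n/\alpha}$ everywhere. For $|y|\ge2\tau^{1/\alpha}$ we also have $P_{l\tau/N}\varphi(y)\le C\tau|y|^{-n-\alpha}$. Thus $\Psi\le C\Gamma(N)p_\tau(0,\cdot)$. Use (3.1) and average in $\sigma$. ∎

**Proposition 3.4.** *If $\varepsilon=w(0,0)>0$, then $v(0,0)\le C\omega(\varepsilon)$.*

*Proof.* Put $M=v(0,0)$, and let $\eta>0$ be small in terms of $n,\alpha,\beta$. We may assume that $\varepsilon$ is small and $M\ge\varepsilon^\eta$.

By (2.8) and $|w_t|\le1$,

$$
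|w(0,t)-P_\tau w(\cdot,t)(0)|\le C\tau\qquad(-1\le t\le0,\ 0<\tau\le1).\tag{3.2}
$$

Taking $t=0$ and $\tau=\varepsilon$ gives

$$
\int w(y,0)\,(\varepsilon^{1/\alpha}+|y|)^{-n-\alpha}dy\le C.\tag{3.3}
$$

Let $\tau_*=\varepsilon^{1/(1+\beta)}$. By Lemma 3.2, $v^-\le C\tau_*^{2\beta}/M\le C\tau_*^\beta$ for $|y|^\alpha<\tau_*$ and $-2\tau_*\le t\le0$. Since $w(y,-2\tau_*)\ge0$, for these $y$ we get

$$
w(y,0)\ge\int_{-2\tau_*}^0v^+(y,t)\,dt-C\varepsilon .
$$

The weight in (3.3) has integral $C/\varepsilon$. Therefore

$$
\int_{-2\tau_*}^0\int_{|y|^\alpha<\tau_*}v^+(y,t)\,(\varepsilon^{1/\alpha}+|y|)^{-n-\alpha}\,dy\,dt\le C.\tag{3.4}
$$

Put $\tau_k=4^{-k}$ and $m_k=m_+(\tau_k)$. This sequence is nonincreasing, and $M\le m_k\le C$. Let $\mathcal K$ be the set of $k$ with $\varepsilon^{1-2\eta}\le\tau_k\le\tau_*$. It has at least $c|\log\varepsilon|$ elements.

Fix $N\le\varepsilon^{-2\eta}$, and let $D_k$ be the left side of Lemma 3.3 with $\tau=\tau_k$. For $k\in\mathcal K$ we have $\tau_k/N\ge\varepsilon$, and the intervals $(-2\tau_k,-\tau_k)$ are disjoint. So (3.4) implies

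$$
N\sum_{k\in\mathcal K}D_k\le C.\tag{3.5}
$$

For small $\eta$ we also have $\Gamma(N)N\tau_k\le N^{1+n/\alpha}\tau_*\le\varepsilon^\eta M$. Lemma 3.3 thus gives

$$
D_k\ge c\,m_{k-1}-C\Gamma(N)(m_{k-1}-m_k).\tag{3.6}
$$

For $i\ge0$, let $\ell_i$ count the $k\in\mathcal K$ with $2^iM\le m_{k-1}<2^{i+1}M$. It vanishes unless $2^iM\le C$. Over these $k$, the differences $m_{k-1}-m_k$ add up to at most $2^{i+1}M$. Summing (3.6) over them and using (3.5), we find

$$
\ell_i\le C\Gamma(N)+\frac{C}{2^iMN}\qquad\text{for every }N\le\varepsilon^{-2\eta}.
$$

If $n>\alpha$, choose $N=\lceil(2^iM)^{-\alpha/n}\rceil$. Then $\ell_i\le C(2^iM)^{-(n-\alpha)/n}$, and summation gives $|\log\varepsilon|\le CM^{-(n-\alpha)/n}$.

If $n\le\alpha$, choose $N=\lceil1/M\rceil$. At most $C\log(2/M)$ of the $\ell_i$ are nonzero. So $|\log\varepsilon|\le C\log^2(2/M)$ when $n=\alpha$, and $|\log\varepsilon|\le C\log(2/M)$ when $n<\alpha$. In each case $M\le C\omega(\varepsilon)$. ∎

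**Theorem 3.5.** *Let $u$ solve (2.1) under (2.2) and (2.3), and let $\omega$ be given by (1.1). Then for $X,Y\in\mathcal Q$,*

$$
(u-\psi)_t(X)\le CA\,\omega\big((u-\psi)(X)/A\big),
$$

$$
\big|(u-\psi)_t^+(X)-(u-\psi)_t^+(Y)\big|\le CA\,\omega(|X-Y|).
$$

*Here $c=c(n,\alpha,\Lambda)$ and $C=C(n,\alpha,\Lambda,d_0)$.*

*Proof.* The first estimate is Proposition 3.4. For the second, normalize at the later point $X$. Let $d=|x-y|+|t-s|^{1/\alpha}$ be the parabolic distance between the points, which we may assume small, and let $R=\sqrt d$.

If $w>0$ in $\overline Q_R$, then (2.9), applied to difference quotients, gives $|v(X)-v(Y)|\le Cd^{\beta_0/2}$. Otherwise $w\le CR^{\beta_0}$ in $Q_R$. Then both $v^+(X)$ and $v^+(Y)$ are at most $C\omega(Cd^{\beta_0/2})$. Replacing the argument of $\omega$ by a fixed power of it only changes $C$ and $c$. ∎

## 4. Hölder continuity of the positive time derivative

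We now assume in addition that, for some $\gamma\in(0,1]$,

$$
\begin{gathered}
|K(x+z,y+z)-K(x,y)|\le\Lambda\Big(\frac{|z|}{\min\{1,|x-y|\}}\Big)^\gamma|x-y|^{-n-\alpha},\\
|f(x,t)-f(x',t)|\le A|x-x'|^\gamma .
\end{gathered}\tag{4.1}
$$

The first condition holds for every translation invariant kernel, however rough. It also holds for $a(x,y)|x-y|^{-n-\alpha}$ with $a\in C^\gamma$. For translation invariant kernels, the second holds whenever $\psi$ is smooth with bounded derivatives. The normalization preserves (4.1) with a smaller $\gamma$, because $w$ is locally Hölder continuous. Constants may now depend on $\gamma$.

We need two lemmas on functions of $x$ alone. In both, $g\ge0$ is bounded and integrable, belongs to $H^{\alpha/2}_{\rm loc}(\mathbb R^n)$, and is continuous in $B_R$.

**Lemma 4.1.** *Suppose that $\mathcal Lg\le S$ in $B_R$, and that $g(0)\le S\rho^\alpha$ for some $0<\rho\le R$. Then*

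$$
\int_{B_{\kappa R}}g(y)(\rho+|y|)^{-n-\alpha}dy\le CS .\tag{4.2}
$$

*Let $0\le\xi\le1$ be supported in $\overline B_{\kappa R}$, with $|\nabla\xi|\le C/R$. Then for some $\beta_1>0$ and all $|z|\le R$,*

$$
\|(\xi g)(\cdot+z)-\xi g\|_{L^1}\le CSR^{n+\alpha}(|z|/R)^{\beta_1}.\tag{4.3}
$$

*Proof.* Scale so that $R=S=1$. Lemma 2.1(b) with $x=0$ and $\tau=(\kappa\rho)^\alpha$ gives (4.2). In particular $g_0=g\mathbf 1_{B_\kappa}$ satisfies $\|g_0\|_1\le C$.

For $0<s\le1$, the same lemma gives $P_sg_0\le g+Cs$ in $B_\kappa$. Moreover,

$$
\|P_s(\xi g)-\xi P_sg_0\|_1\le\iint p_s(x,y)|\xi(x)-\xi(y)|g_0(y)\,dx\,dy\le Cs^{1/2},
$$

because $|\xi(x)-\xi(y)|\le C|x-y|^{\alpha/2}$. So the positive part of $P_s(\xi g)-\xi g$ has integral at most $Cs^{1/2}$. The function itself has integral zero, hence $\|P_s(\xi g)-\xi g\|_1\le Cs^{1/2}$.

The difference in (4.3) is supported in $B_2$. By (2.7), its norm is at most $Cs^{1/2}+C|z|^{\beta_0}s^{-(n+\beta_0)/\alpha}$. Take $s$ to be a small power of $|z|$. ∎

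**Lemma 4.2.** *Suppose that $\mathcal Lg\in L^\infty(B_R)$ and that $\mathcal Lg\ge S>0$ on $\{g>0\}\cap B_R$. If $|\{g>0\}\cap B_{\kappa R/4}|\ge\sigma R^n>0$, then $\|g\|_1\ge c\,\sigma SR^{n+\alpha}$.*

*Proof.* Let $R=1$. By (2.10), $\mathcal Lg\ge0$ in $B_1$. Let $x_1$ maximize $(1-|x|)^ng(x)$ in $B_1$, and put $d=(1-|x_1|)/4$. The function $z=g\mathbf 1_{B_{2d}(x_1)}$ is at most $2^ng(x_1)$, and $-\mathcal Lz\le Cd^{-n-\alpha}\|g\|_1$ in $B_d(x_1)$. Lemma 2.1(a) with $\tau=\delta d^\alpha$ gives

$$
g(x_1)\le C_\delta d^{-n}\|g\|_1+C\delta\,g(x_1).
$$

Choosing $\delta$ small, we conclude that $\sup_{B_{1/2}}g\le C\|g\|_1$.

Now let $z=g\mathbf 1_{B_{1/2}}$. On $\{g>0\}\cap B_{1/4}$ we have $\mathcal Lz\ge S-C\|g\|_1$. We may assume this is at least $S/2$, since otherwise the lemma holds. By (2.10), $\mathcal Lz\ge\frac S2\mathbf 1_{\{g>0\}}$ in $B_{1/4}$. Lemma 2.1(a) in $B_{1/4}$, with $x=0$ and $\tau=(\kappa/4)^\alpha$, gives $c\sigma S\le C\|z\|_\infty\le C\|g\|_1$. ∎

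The idea of the next proof is as follows. If power decay failed, the relevant quantities would stay comparable over many consecutive scales. Almost all of those scales would then contribute a fixed amount to the integral in (4.2), which is impossible.

**Proposition 4.3.** *Under (4.1) there is $\eta>0$ such that $v(0,0)\le Cw(0,0)^{\eta/4}$.*

*Proof.* Put $h=w(\cdot,0)$ and $\varepsilon=h(0)$. We may assume that $\varepsilon$ is positive and small. Keep the notation $\tau_j=4^{-j}$ and $m_j=m_+(\tau_j)$, and let $r_j=\tau_j^{1/\alpha}$.

Fix a radially nonincreasing Lipschitz cutoff $\chi$, equal to $1$ in $B_2$ and to $0$ outside $B_3$. With $\chi_j=\chi(\cdot/r_j)$, define for $j\ge1$

$$
b_j(x)=-f(x,0)-\int(1-\chi_j(y))h(y)K(x,y)\,dy\qquad(x\in B_{r_j}),
$$

$$
S_j=\sup_{B_{r_j}}b_j^+,\qquad e_j=S_j+m_{j-1}.
$$

Since $h\ge0$, we have $b_{j+1}\le b_j$. Thus $e_j$ is nonincreasing and bounded by $C$.

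Let $t\uparrow0$ in (2.5), using (2.4) and Lemma 3.2(i). We find that $\mathcal L(\chi_jh)$ is bounded in $B_{r_j}$, and that

$$
\mathcal L(\chi_jh)\le Ce_j\ \text{ in }B_{r_j},\qquad\mathcal L(\chi_jh)=b_j+v(\cdot,0)\ \text{ in }B_{r_j}\cap\{h>0\}.\tag{4.4}
$$

*Step 1. Choice of a scale.* Let $J$ be a large integer, fixed at the end. The constants $c,C$ in Steps 1–4 do not depend on $J$. Put $\gamma_1=\min\{\beta_1,\gamma,\alpha/2\}$, and choose $\eta>0$ with

$$
4^{\eta(J+1)}\le2,\qquad\eta<\beta,\qquad\eta\le\gamma_1/(2\alpha).
$$

Let $k_*$ be the largest index with $\tau_{k_*}\ge\varepsilon^{1/2}$. Let $k$ maximize $\tau_j^{-\eta}e_jm_j$ over $1\le j\le k_*$. It suffices to bound this maximum by a constant, because $v^+(0,0)^2\le e_{k_*}m_{k_*}$.

We therefore suppose that the maximum exceeds $1$, and reach a contradiction when $k$ is larger than a constant depending on $J$ and the data. Below, $o(1)$ denotes a quantity that tends to zero as $k\to\infty$, for fixed $J$ and uniformly in the solution.

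Both sequences are nonincreasing and bounded. Hence

$$
e_k\ge m_k\ge c\tau_k^\eta,\qquad e_j\le4^{\eta(k-j)}e_k,\qquad m_j\le4^{\eta(k-j)}m_k\qquad(1\le j\le k).\tag{4.5}
$$

In particular $e_j\le2e_k$ and $m_j\le2m_k$ for $k-J-1\le j\le k$. By Lemma 3.2 and $\eta<\beta$, for $k-J\le j\le k$ we have

$$
\tau_j\le o(1)m_k,\qquad v^-\le C\tau_{j-1}^{2\beta}/m_k\le o(1)m_k\quad\text{in }B_{r_j}\times[-2\tau_j,0].\tag{4.6}
$$

Finally, $\varepsilon\le\tau_k^2\le e_kr_k^\alpha$. So for every $1\le j\le k$, Lemma 4.1 applies to $\chi_jh$ with $R=r_j$, $\rho=r_k$ and $S=Ce_j$.

*Step 2. Oscillation of $b_j$.* We claim that

$$
|b_j(x)-b_j(0)|\le C(|x|/r_j)^{\gamma_1}e_k\qquad(x\in B_{r_j},\ k-J\le j\le k).\tag{4.7}
$$

Fix $i_0$ such that $3r_{i-1}\le\kappa r_{i-i_0}$ for all $i$. Write

$$
1-\chi_j=(1-\chi_{i_0})+\sum_{i=i_0+1}^j(\chi_{i-1}-\chi_i).
$$

If $g$ is $h$ times any one of these terms, then

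$$
\int g(y)\big(K(x,y)-K(0,y)\big)dy=\int\big(g(y+x)-g(y)\big)K(0,y)\,dy+\int g(y+x)\big(K(x,y+x)-K(0,y)\big)dy .
$$

For $g=(1-\chi_{i_0})h$, this is $O(|x|^{\gamma_1})$ by (2.4) and (4.1).

For $g=(\chi_{i-1}-\chi_i)h$, the integrands on the right vanish when $|y|<r_i$. We estimate the first integral by (4.3), and the second by (4.1) and (4.2), taking $R=r_{i-i_0}$. The total is at most $C(|x|/r_i)^{\gamma_1}e_{i-i_0}$. By (4.5),

$$
|b_j(x)-b_j(0)|\le C\Big(\frac{|x|}{r_j}\Big)^{\gamma_1}\Big(\tau_j^{\gamma_1/\alpha}+e_k\sum_{i\le j}4^{(\eta-\gamma_1/\alpha)(j-i)}\Big).
$$

Since $\tau_j^{\gamma_1/\alpha}\le\tau_j^\eta\le2\tau_k^\eta\le Ce_k$, this proves (4.7).

We can now fix $l$, independent of $J$, such that $r_l\le\kappa/4$ and

$$
\operatorname*{osc}_{B_{r_{j+l}}}b_j\le e_k/8\qquad(k-J\le j\le k).\tag{4.8}
$$

*Step 3. Growth of $h$ at most scales.* Call $j\in(k-J,k]$ *good* if $m_{j-1}-m_j\le c_*m_k$, where $c_*$ is a small constant. These differences add up to at most $m_k$, so at most $1/c_*$ indices are not good.

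For good $j$, put $G(y)=\tau_j^{-1}\int_{-2\tau_j}^{-\tau_j}v^+(y,t)\,dt$. By Lemma 3.3 with $N=1$, the mean of $G$ over $B_{r_j}$ is at least $cm_k$. By Lemma 3.2(i), $G\le Cm_k$ there. By (4.6), $h\ge\tau_j(G-o(1)m_k)$ there. Hence

$$
\big|\{h\ge c\tau_jm_k\}\cap B_{r_j}\big|\ge c\,r_j^n .\tag{4.9}
$$

Let $a_i=r_i^{-n-\alpha}\int_{B_{3r_i}}h$. We claim that

$$
a_{j-2l}\ge c\,e_k\quad\text{for every good }j\text{ with }j-2l\ge k-J.\tag{4.10}
$$

If $m_{k-1}\ge e_k/2$, then $m_k\ge e_k/4$, and the claim follows from (4.9).

Otherwise $S_k\ge e_k/2$. Since $b_{j-2l}\ge b_k$ in $B_{r_k}$, estimate (4.8) gives $b_{j-2l}\ge3e_k/8$ in $B_{r_{j-l}}$. By (4.4) and (4.6),

$$
\mathcal L(\chi_{j-2l}h)\ge e_k/4\quad\text{in }B_{r_{j-l}}\cap\{h>0\}.
$$

Lemma 4.2 with $R=r_{j-l}$, together with (4.9), proves (4.10).

*Step 4. Summation.* Use (4.10), and then (4.2) with $R=r_{k-J}$:

$$
c(J-C)e_k\le\sum_{i=k-J+i_0}^ka_i\le C\int_{B_{\kappa r_{k-J}}}h(y)(r_k+|y|)^{-n-\alpha}dy\le Ce_k .
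$$

This is a contradiction when $J$ is large. ∎

**Theorem 4.4.** *Let $u$ solve (2.1) under (2.2), (2.3) and (4.1). There is $\delta=\delta(n,\alpha,\Lambda,\gamma)>0$ such that*

$$
\big|(u-\psi)_t^+(X)-(u-\psi)_t^+(Y)\big|\le CA|X-Y|^\delta\qquad(X,Y\in\mathcal Q),
$$

*with $C=C(n,\alpha,\Lambda,\gamma,d_0)$.*

*Proof.* Repeat the proof of Theorem 3.5, with Proposition 4.3 in place of Proposition 3.4. ∎

## 5. Optimality of the modulus

Let $n\ge\alpha$. We prescribe a coincidence set that shrinks to a point, solve for the time derivative outside it, and then choose a kernel for which the result solves (2.1). The time interval is shifted to $[-T,T]$. The symbols $\tau_k$ and $m_k$ receive new meanings in this section.

Let $\mathcal L_0=-(-\Delta)^{\alpha/2}$, with kernel $K_0$ and heat kernel $p_t(x)$. Take $\Omega=B_2$. Let $\varphi$ be the positive first Dirichlet eigenfunction of $-\mathcal L_0$ in $\Omega$, with eigenvalue $\lambda_1$ and $\int\varphi=1$. It is bounded, and smooth in $\Omega$.

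Let $T\le1/2$, $\tau_k=2^{1-k}T$ and $q=2^{-1/(2\alpha)}$. Consider a sequence satisfying

$$
0<\theta_k\le\theta_0=\theta_1\le\tfrac14,\qquad q\le\theta_{k+1}/\theta_k\le q^{-1}.
$$

Define $\theta(\tau)$ by $\theta(\tau_k)=\theta_k$, interpolating $\log\theta$ linearly in $\log\tau$. Put $\rho(\tau)=\theta(\tau)\tau^{1/\alpha}$. Then

$$
\frac1{2\alpha}\le\frac{d\log\rho}{d\log\tau}\le\frac3{2\alpha}.\tag{5.1}
$$

The prescribed set is $E=\{(x,t):-2T\le t\le0,\ |x|\le\rho(-t)\}$.

Let $X_t$ be the stable process generated by $\mathcal L_0$, started at time $-2T$ with density $\varphi$. Let $\zeta$ be the first time at which $X_t\notin\Omega$ or $(X_t,t)\in E$. Denote by $V(\cdot,t)$ the density of $X_t$ on $\{\zeta>t\}$. Denote by $\nu$ the law of $(X_\zeta,\zeta)$, restricted to $\Omega\times(-T,T)$.

Then $0\le V\le\varphi$, $V=0$ on $E$, and $\nu$ is carried by $E$. By Dynkin's formula,

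$$
V_t-\mathcal L_0V=-\nu\quad\text{in }\mathcal D'(\Omega\times(-T,T)).\tag{5.2}
$$

Put $m(\tau)=\int p_\tau(x)V(x,-\tau)\,dx$ and $m_k=m(\tau_k)$. The process $p_{-t}(X_t)$ is a martingale for $t<0$, so

$$
m(\tau')-m(\tau)=\mathbb E\big[p_{-\zeta}(X_\zeta);\ -\tau'<\zeta\le-\tau\big]\ge0\qquad(\tau<\tau').\tag{5.3}
$$

Note that $m_k$ depends only on $\theta_0,\dots,\theta_k$. Finally, set $\operatorname{cap}(\theta)=\theta^{n-\alpha}$ if $n>\alpha$, and $\operatorname{cap}(\theta)=1/|\log\theta|$ if $n=\alpha$.

**Lemma 5.1.** *The measure $\nu$ has a density. With constants depending only on $n$ and $\alpha$,*

$$
c\,\theta_k^nm_{k+1}\le m_k-m_{k+1}\le C\operatorname{cap}(\theta_k)m_{k-1}+C\tau_k\qquad(k\ge1),\tag{5.4}
$$

$$
\sup_x\int_{-T}^T\nu(x,t)\,dt\le C\sum_{k\ge1}m_{k-1}\theta_k^{-\alpha}.\tag{5.5}
$$

*Proof.* Fix $0<\tau\le T$. Write $\rho=\rho(\tau)$, $\theta=\theta(\tau)$, $D=\{|y|>\rho\}$ and $d(y)=|y|-\rho$. Bogdan, Grzywny and Ryznar [BGR, Corollary 1 and §4] proved that the Dirichlet heat kernel of $D$ satisfies $p^D_\tau(y,z)\le CH(y)p_\tau(y-z)$, where

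$$
H=\min\{1,(d/\rho)^{\alpha/2}\}\quad(n>\alpha),\qquad H=\frac{\log(1+(d/\rho)^{1/2})}{\log(1+\theta^{-1/2})}\quad(n=\alpha=1).
$$

A path that survives until time $-\tau$ stays in $D$ during $[-2\tau,-\tau]$. Hence

$$
V(y,-\tau)\le C\,m(2\tau)\operatorname{cap}(\theta)\,\theta^{\alpha-n}(d(y)/\rho)^{\alpha/2}\qquad(\rho<|y|\le\tau^{1/\alpha}).\tag{5.6}
$$

We first check that $\nu(\partial E)=0$. The vertex has no mass, because $X_0$ has a density. Away from the vertex, test (5.2) with a time cutoff multiplied by a bump of width $\delta$ around $|x|=\rho(-t)$. The time derivative of this test function is $O(\delta^{-1})$ and is supported in that shell. Its image under $\mathcal L_0$ is $O(\delta(\delta+|d|)^{-1-\alpha})$. By (5.6), its integral against $\nu$ is $O(\delta^{\alpha/2}+\delta^{1-\alpha/2})$, which tends to zero.

In the interior of $E$, equation (5.2) says that $\nu(x,-\tau)=\int V(y,-\tau)K_0(x,y)\,dy$. By (2.6) this is at least $cm(\tau)/\tau$, and the region $|y|>\tau^{1/\alpha}$ contributes at most $Cm(\tau)/\tau$. In the remaining region use (5.6), together with $d(y)\le|x-y|$ and $|x-y|\ge\rho-|x|$. We obtain

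$$
\frac{c\,m(\tau)}\tau\le\nu(x,-\tau)\le\frac{C\,m(2\tau)}\tau\operatorname{cap}(\theta)\,\theta^{-n}\Big(1-\frac{|x|}\rho\Big)^{-\alpha/2}\qquad(|x|<\rho).
$$

Insert this in (5.3). Paths stopped outside $\Omega$ contribute at most $C\tau_k$, since $p_\tau\le C\tau$ there. This gives (5.4).

By (5.1), the last factor has a uniformly bounded integral with respect to $d\tau/\tau$ over $\{\tau\in(\tau_{k+1},\tau_k):\rho(\tau)>|x|\}$. Since $\operatorname{cap}(\theta)\theta^{-n}\le\theta^{-\alpha}$, (5.5) follows. ∎

**Lemma 5.2.** *There are $T$ and $\theta_0$, depending only on $n$ and $\alpha$, with the following property. Given integers $n_j$, one can choose $(\theta_k)$ so that the sum in (5.5) is finite and, for some increasing indices $k_j\ge n_j$,*

$$
m_{k_j}\ge c\,2^{-j}k_j^{-n/(n-\alpha)}\quad(n>\alpha),\qquad m_{k_j}\ge c\,e^{-C\sqrt{k_j}}\quad(n=\alpha).
$$

*The constants depend only on $n$ and $\alpha$.*

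*Proof.* Points are polar for $X$ because $n\ge\alpha$. Taking first $T$ and then $\theta_0$ small, we therefore have $m_0\ge\varphi(0)/2$ and $m_1\ge\frac34m_0$.

Suppose that $m_i\ge\frac34m_{i-1}$ for $i\le k$. Then $\tau_k\le CT(2/3)^km_k$, and (5.4) gives

$$
m_{k+1}\ge\big(1-C\operatorname{cap}(\theta_k)-CT(2/3)^k\big)m_k\ge\tfrac34m_k .\tag{5.7}
$$

By induction, (5.7) holds for all $k\ge1$. On the other hand, (5.4) shows that $m_k$ decays geometrically as long as $\theta_k=\theta_0$.

We build the sequence in stages, each beginning and ending at the value $\theta_0$. At stage $j$, choose a large integer $d_j\ge j$ and put

$$
\vartheta_j=\theta_0q^{d_j},\qquad N_j=\begin{cases}\lceil\vartheta_j^{\alpha-n}\rceil,&n>\alpha,\\ d_j^2,&n=\alpha,\end{cases}\qquad M_j=\frac{2^{-j}\vartheta_j^\alpha}{N_j}.
$$

We take $d_j$ so large that $N_j\ge\max\{d_j,n_j\}$ and that $M_j$ is below the current value of $m_k$.

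Keep $\theta_k=\theta_0$ until the first index with $m_k\le M_j$. At that index $m_k\ge\frac34M_j$. Then make an excursion: lower $\theta_k$ geometrically to $\vartheta_j$ in $d_j$ steps, hold it for $N_j$ steps, and raise it to $\theta_0$ in $d_j$ steps. Let $k_j\ge N_j$ be the last index of the excursion.

The excursion and the waiting period after it contribute at most $CM_jN_j\vartheta_j^{-\alpha}+CM_j\le C2^{-j}$ to (5.5). So the sum is finite.

The sum of $\operatorname{cap}(\theta_k)$ over the excursion is at most $C$ if $n>\alpha$, and at most $Cd_j$ if $n=\alpha$. In the first case (5.7) gives $m_{k_j}\ge cM_j\ge c2^{-j}N_j^{-n/(n-\alpha)}$. In the second it gives $m_{k_j}\ge cM_je^{-Cd_j}\ge ce^{-C'\sqrt{N_j}}$. Since $k_j\ge N_j$, the lemma follows. ∎

**Theorem 5.3.** *If $n>\alpha$, let $\tilde\omega>0$ be any nondecreasing function with $\tilde\omega(r)=o(|\log r|^{-n/(n-\alpha)})$ as $r\to0$. If $n=\alpha=1$, let $\tilde\omega(r)=\exp(-C_*\sqrt{|\log r|})$, with $C_*$ a sufficiently large constant.*

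*There are a symmetric measurable kernel $K$, a smooth obstacle $\psi$, and a solution $u$ of (2.1) in $B_2\times(-T,T]$ satisfying (2.3), such that $u(0,0)=\psi(0,0)$ and*

$$
\limsup_{(x,t)\to(0,0)}\frac{(u-\psi)_t^+(x,t)}{\tilde\omega(|x|+|t|)}=\infty .
$$

*The ratio $K/K_0$ can be taken uniformly as close to $1$ as we wish.*

*Proof.* If $n>\alpha$, choose $n_j$ so that $\tilde\omega(4\tau_k^{1/4})\le4^{-j}k^{-n/(n-\alpha)}$ for all $k\ge n_j$. If $n=\alpha$, take $n_j=j$. Fix the sequence given by Lemma 5.2.

Let $a$ belong to the unit ball of $L^\infty(\Omega)$, extended by zero. Define $V_a$ and $\nu_a$ like $V$ and $\nu$, but weight each path by

$$
\exp\Big(-\int_{-T}^t(a(X_s)-\lambda_1)\,ds\Big),
$$

with $t=\zeta$ in the case of $\nu_a$. For $|t|\le T$ we then have

$$
V_a\asymp V,\qquad\nu_a\asymp\nu,\qquad|\nu_a-\nu_{a'}|\le C\|a-a'\|_\infty\,\nu .
$$

By Dynkin's formula, $W(x,t)=\int_{-T}^tV_a(x,s)\,ds$ satisfies

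$$
W_t-\mathcal L_0W+(a-\lambda_1)W=V(\cdot,-T)-\int_{-T}^t\nu_a\,ds\quad\text{in }\Omega.\tag{5.8}
$$

The right side is bounded, and $W$ is bounded and vanishes outside $\Omega$. So $W(\cdot,t)$ is the Green potential of a bounded function. In particular it belongs to $H^{\alpha/2}(\mathbb R^n)$, and (5.8) holds weakly. Also $W=0$ on $E$, because the sections of $E$ shrink in time.

Recall that $V\le\varphi$, and that $\nu$ is supported over $B_1$, where $\varphi\ge c$. For small $\varepsilon>0$, the map

$$
a\longmapsto\frac\varepsilon\varphi\Big(\int_{-T}^T\nu_a\,ds-V(\cdot,-T)\Big)
$$

is therefore a contraction of the unit ball. Let $a$ be its fixed point. Then $\|a\|_\infty\le C\varepsilon$.

Take a unit cube $U$ at positive distance from $\Omega$. Take $\xi\in C_c^\infty(\Omega)$ with $0\le\xi\le1$ and $\xi=1$ in $B_1$. Define

$$
K(x,y)=K_0(x,y)+a(x)\mathbf 1_U(y)+a(y)\mathbf 1_U(x),
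$$

$$
u=e^{-\lambda_1t}(\varphi+\varepsilon W),\qquad\psi=e^{-\lambda_1t}(\xi\varphi+\xi-1).
$$

Then $|K/K_0-1|\le C\varepsilon$. The obstacle is smooth and is negative outside $\Omega$. We have $u\ge\psi$, with equality on $E$.

In $\Omega$ the new operator is $\mathcal Lg=\mathcal L_0g+a(\int_Ug-g)$. Hence $f$ and $f_t$ are bounded. By (5.8) and the choice of $a$,

$$
u_t-\mathcal Lu=e^{-\lambda_1t}\Big(a\varphi+\varepsilon V(\cdot,-T)-\varepsilon\int_{-T}^t\nu_a\,ds\Big)=\varepsilon e^{-\lambda_1t}\int_t^T\nu_a\,ds .
$$

This is nonnegative and bounded, and it vanishes off $E$. So $u$ solves (2.1) with initial datum $e^{\lambda_1T}\varphi$, and (2.3) holds.

In $B_1$ we have $(u-\psi)_t=\varepsilon e^{-\lambda_1t}(V_a-\lambda_1W)$. By (2.9), $W$ is Hölder continuous, and it vanishes at the origin. If the upper limit in the statement were finite, then for some $\delta\in(0,1)$ we would have

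$$
V(x,t)\le C\tilde\omega(|x|+|t|)+C(|x|+|t|)^\delta\quad\text{a.e. near the origin}.
$$

Split the integral defining $m(\tau)$ at $|x|=\tau^{1/4}$, for a.e. $\tau\in(\tau_k,2\tau_k)$. Since $m$ is monotone, this gives

$$
m_k\le C\tilde\omega(4\tau_k^{1/4})+C\tau_k^{\delta/4}
$$

for large $k$. Along $k=k_j$ this contradicts Lemma 5.2. ∎

## 6. Continuity points of the full time derivative

We return to general kernels satisfying (2.2). By Theorem 3.5, only the negative part of $w_t$ can be discontinuous. We show that any discontinuity is already visible on the time line through the point.

For a contact point $(x_0,t_0)$ and $b\ge1$, let $\sigma_b(s)$ be the fraction of $B_{bs^{1/\alpha}}(x_0)$ on which $u=\psi$ at time $t_0-s$.

**Theorem 6.1.** *Let $u$ solve (2.1) under (2.2) and (2.3), and let $u=\psi$ at $(x_0,t_0)\in\mathcal Q$.*

*(i) The limit on the left below exists, and*

$$
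\lim_{\tau\downarrow0}\frac{(u-\psi)(x_0,t_0-\tau)}\tau=\limsup_{Y\to(x_0,t_0)}|(u-\psi)_t(Y)|.\tag{6.1}
$$

*Thus $(u-\psi)_t$ is continuous in space and time at $(x_0,t_0)$ if and only if $(u-\psi)(x_0,t_0-\tau)=o(\tau)$ along some sequence $\tau\downarrow0$.*

*(ii) There are $s_0>0$ and $c_b>0$ such that, for $0<\tau<s_0$,*

$$
\sup_{|x-x_0|^\alpha<\tau,\ |t-t_0|<\tau}|(u-\psi)_t|\le CA\exp\Big(-c_b\int_\tau^{s_0}\sigma_b(s)\,\frac{ds}s\Big).\tag{6.2}
$$

*Proof.* Normalize at $(x_0,t_0)$.

(i) Let $a=\limsup_{Y\to0}v^-(Y)$. Since $v^+(Y)\to0$, this is the right side of (6.1). Lemma 3.1 and the continuity of the heat kernel give $a\le m_-(s)$ for every $s$. As $p_s(0,\cdot)$ concentrates at the origin, we also have $P_s(v^-(\cdot,-s)-a)^+(0)\to0$. These facts imply

$$
P_s|v(\cdot,-s)+a|(0)\to0\qquad(s\downarrow0).\tag{6.3}
$$

Fix $\delta\in(0,1)$. By (3.2) and $w(0,-\delta\tau)\le\delta\tau$,

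$$
w(0,-\tau)=P_{\delta\tau}\big[w(\cdot,-\tau)-w(\cdot,-\delta\tau)\big](0)+O(\delta\tau)=-\int_{\delta\tau}^\tau P_{\delta\tau}v(\cdot,-s)(0)\,ds+O(\delta\tau).
$$

In this range $p_{\delta\tau}\le C_\delta p_s$. So (6.3) gives $w(0,-\tau)=a\tau+O(\delta\tau)+o(\tau)$. Let $\tau\to0$ and then $\delta\to0$.

(ii) Lemma 3.2(ii) gives $\log m_\pm(s)-\log m_\pm(4s)\le-c_b\sigma_b(s)$. For $\tau<1/16$, integrate over $(4\tau,1)$ with respect to $ds/s$:

$$
\int_{4\tau}^{16\tau}\log m_\pm(s)\,\frac{ds}s\le C-c_b\int_\tau^1\sigma_b(s)\,\frac{ds}s .
$$

By Lemma 3.2(i), $v^\pm\le Cm_\pm(s)$ on the cylinder in (6.2) for every $s\in(4\tau,16\tau)$. This proves (6.2) with a smaller $c_b$. For $\tau\ge1/16$ the estimate follows from $|v|\le1$. ∎

If the coincidence set has positive parabolic density at $(x_0,t_0)$, then for a suitable $b$ the integral in (6.2) is at least $c|\log\tau|-C$. We then recover the power decay at the point that is derived in the proof of [ACM, Theorem 4.3]. For continuity at the point, divergence of the integral is enough.
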